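\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\mc}{\mathcal{C}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Short Proof of the Characterisation of Small Weight\\ Code Words of Projective Geometric Codes}
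\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mc_{j,k}(n,q)$ be the $p$-ary code of $j$-spaces and $k$-spaces of $\pg(n,q)$, where $0\leq j<k<n$.
Adriaensen and Denaux showed that its code words of weight up to roughly $3\gauss{k+1}{j+1}$ are linear combinations of at most two $k$-spaces.
We give a short proof of their theorem from first principles, without the earlier classifications for planes and hyperplanes.
The proof reaches weight $\left(3-\frac6q\right)\gauss{k+1}{j+1}$ for every $q\geq4$, and determines the minimum weight code words of the hull for every $q\geq7$.
\end{abstract}

\section{Introduction}

The notation used in the first two sections is explained in Section \ref{SecPrelim}.

The rows of the incidence matrix of $k$-spaces and $j$-spaces of $\pg(n,q)$ span a $p$-ary code $\mc_{j,k}(n,q)$.
Combining a few rows gives a code word of small weight, and one wants to know up to which weight all code words arise in this way.

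Bagchi and Inamdar \cite{BI} proved that the minimum weight code words are the multiples of the rows.
In the plane, much more was obtained by Bagchi \cite{Bagchi} for $q$ prime and by Sz\H{o}nyi and Weiner \cite{SW} for $q$ large.
The code of points and hyperplanes was treated by Polverino and Zullo \cite{PZ}, and by Adriaensen, Denaux, Storme and Weiner \cite{ADSW}, who lifted the planar results.
From there, Adriaensen and Denaux \cite{AD} reached all $j$, $k$ and $n$ (Result \ref{ResAD}).
The complete proof of their theorem thus has four layers: the plane, the hyperplanes, a case analysis of projections for general $k$, and a weight estimate in the kernel of an incidence map for general $j$.

Two later articles are close to our subject.
Adriaensen \cite{Note} gave a short proof for points and hyperplanes, up to weight $2q^{n-1}$.
Adriaensen and Denaux \cite{AD2} allowed about $\sqrt q$ rows instead of two when $q$ is large and not prime; that proof again starts from the classification in \cite{SW}.
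For the older literature, see the survey \cite{Survey}.

Here we replace all four layers by one direct argument.
Its only algebraic input is that $\sum_{t\in\fq}t^e=0$ for $0\leq e<q-1$.

\section{Outline and main results}

Throughout, we put
\[
 U_k:=3\theta_k-6\theta_{k-1}=3q^k-3\theta_{k-1}.
\]
Sections \ref{SecPoints} and \ref{SecJK} prove the following theorem, using nothing beyond the three elementary lemmas of Section \ref{SecBasic}.

\begin{restated}{Theorem \ref{ThmMain}}
Let $q\geq4$, and let $c\in\mc_{j,k}(n,q)$ satisfy $\wt(c)<\frac{U_k}{\theta_k}\gauss{k+1}{j+1}$.
\begin{enumerate}
 \item[(1)] The code word $c$ is a linear combination of at most two $k$-spaces.
 \item[(2)] If $c\in\mh_{j,k}(n,q)$, then $c=\alpha(\kappa_1-\kappa_2)$ for a scalar $\alpha$ and $k$-spaces $\kappa_1,\kappa_2$.
\end{enumerate}
For $q\geq7$, the hull $\mh_{j,k}(n,q)$ has minimum weight $2q^{k-j}\gauss kj$, attained exactly by the words $\alpha(\kappa_1-\kappa_2)$ with $\alpha\neq0$ and $\dim(\kappa_1\cap\kappa_2)=k-1$.
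\end{restated}

As $U_k/\theta_k>3-6/q$, this contains the main theorem of \cite{AD}.
It also covers the values $q\in\{7,8,9,16,25,27,49\}$, which are excluded there.

Section \ref{SecPoints} deals with $j=0$.
A triangular matrix shows that an $(n-k)$-space cannot contain a moderate number of support points (Lemma \ref{LmSecant}).
Consequently, most $(n-k)$-spaces through a suitable $(n-k-1)$-space contain just one further support point.
Taking centres of mass shows that these points lie in one $k$-space (Lemma \ref{LmCentre}), which we subtract.

Section \ref{SecJK} deals with $j\geq1$.
We run the induction on the number of points covered by the support, instead of on the weight.
The hypothesis then passes to the quotient at \emph{every} point, and the local descriptions fit together at once (Proposition \ref{PropCover}).

Section \ref{SecOther} is not needed for Theorem \ref{ThmMain}.
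It recovers two companion results of \cite{AD}: a weaker bound valid for all $q$, and a slightly larger bound for $j=0$.
For the latter we quote the same result on hyperplanes as \cite{AD} does.
The results of \cite{AD} on cyclicity and on dual codes are not considered.
Section \ref{SecOpen} lists some open problems.

Several ideas come from earlier work.
The planar case of Lemma \ref{LmSecant} is essentially the dual of an inequality of Sz\H{o}nyi and Weiner \cite[Section 2]{SW}, who prove it by a resultant method.
Our proof uses instead the orthogonality of code words to forms, which goes back to \cite{DGM}, in the spirit of the Cayley--Bacharach theorem (compare \cite{Couvreur}).
Lemma \ref{LmCentre} is a version for $k$-spaces of a lemma of Blokhuis, Brouwer and Wilbrink \cite{BBW}; a generalisation of that lemma due to Polverino and Zullo underlies the proof in \cite{Note}.
Lowering the weight by subtracting a subspace is a device of \cite{ADSW,AD}.
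The quotient at a point and the double count in Lemma \ref{LmCover} are those of \cite{BI}, also used in \cite{AD}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Basic notation}\label{SecBasic}

Let $q$ be a power of a prime $p$, let $0\leq j<k<n$, and put
\[
 r:=n-k.
\]
The Gaussian coefficient $\gauss{m+1}{j+1}$ counts the $j$-spaces of $\pg(m,q)$, and $\theta_m:=\gauss{m+1}1=q\theta_{m-1}+1$, with $\theta_{-1}=0$.

We work with functions from the set of $j$-spaces of $\pg(n,q)$ to $\fp$.
A subspace $\pi$ is identified with the function that is $1$ on the $j$-spaces inside $\pi$ and $0$ elsewhere; the whole space gives $\one$.
The code $\mc_{j,k}(n,q)$ is the span of the $k$-spaces, and $\mc_k(n,q):=\mc_{0,k}(n,q)$.
The \emph{support} $\supp(c)$ consists of the $j$-spaces on which $c$ is non-zero, and its size is the \emph{weight} $\wt(c)$.
We write $\supp_0(c)$ for the set of points lying in some element of $\supp(c)$.
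With respect to the scalar product $v\cdot w=\sum_\lambda v(\lambda)w(\lambda)$, the \emph{hull} is
\[
 \mh_{j,k}(n,q):=\mc_{j,k}(n,q)\cap\mc_{j,r+j}(n,q)^\perp.
\]

The next three lemmas are standard.

\begin{lm}\label{LmSum}
If $c=\sum_i\alpha_i\kappa_i\in\mc_{j,k}(n,q)$, then $c\cdot\pi=\sum_i\alpha_i=c\cdot\one$ for every subspace $\pi$ of dimension at least $r+j$.
In particular, $c$ lies in the hull if and only if $\sum_i\alpha_i=0$.
\end{lm}

\begin{proof}
Each $\kappa_i\cap\pi$ has dimension at least $j$, so its number of $j$-spaces is $1$ modulo $p$.
\end{proof}

\begin{lm}\label{LmPower}
A polynomial over $\fq$ of degree less than $d(q-1)$ sums to zero over any affine subspace of dimension $d$.
\end{lm}

\begin{proof}
Parametrise the subspace by $\fq^d$.
Every monomial then has a variable with exponent $e<q-1$, and $\sum_{t\in\fq}t^e=0$.
\end{proof}

\begin{lm}\label{LmAvoid}
Let $X$ be a set of fewer than $\theta_s$ points of $\pg(N,q)$, where $s\leq N$.
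A (possibly empty) subspace of dimension at most $N-s$ that misses $X$ lies in an $(N-s)$-space that misses $X$.
\end{lm}

\begin{proof}
A $d$-space with $d<N-s$ lies in $\theta_{N-d-1}>|X|$ spaces of dimension $d+1$, which partition the points outside it.
If it misses $X$, then so does one of these.
\end{proof}

\subsection{Known results and the bounds of Adriaensen and Denaux}

The bounds $W(k,q)$ and $W(j,k,q)$ of \cite{AD} are given in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c}
 & values of $q$ & $W(k,q)$ & $W(j,k,q)/\gauss{k+1}{j+1}$\\ \hline
 $Q_1$ & $q\leq9$ and $16,25,27,49$ & $2q^k$ & $2q^k/\theta_k$\\
 $Q_2$ & $11,13,17,19,23,29,31,32,121$ & $2\theta_k$ & $2$\\
 $Q_3$ & $q>32$ prime & $3q^k-3q^{k-1}-1$ & $3-7/q$\\
 $Q_4$ & $q>32$ even & $3q^k-3q^{k-1}+\theta_{k-2}-1$ & $3-7/q$\\
 $Q_5$ & all others & $3q^k-2q^{k-1}+\theta_{k-2}-1$ & $3-6/q$
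\end{tabular}
\end{center}

This is the theorem that we reprove.

\begin{res}[{\cite[Theorem 6.7]{AD}}]\label{ResAD}
For $q\notin Q_1$, the conclusions of Theorem \ref{ThmMain} hold for all code words of weight at most $W(j,k,q)$, and the minimum weight code words of the hull are as described there.
\end{res}

It is a special case of Theorem \ref{ThmMain}, because $q\notin Q_1$ implies $q\geq11$, and then every relevant entry of the last column is at most $3-6/q<U_k/\theta_k$.

The following two results are used in Section \ref{SecOther} only.

\begin{res}[{\cite[Chapter 13]{MS}}]\label{ResRM}
The binary Reed--Muller code spanned by the $d$-dimensional affine subspaces of $\mathbb F_2^N$ has minimum weight $2^d$, and these subspaces are its only words of that weight.
\end{res}

\begin{res}[{\cite{ADSW}, in the form quoted in \cite[Result 3.3]{AD}}]\label{ResHyp}
For $q\in Q_3\cup Q_4\cup Q_5$, every code word of $\mc_k(k+1,q)$ of weight at most $W(k,q)$ is a linear combination of at most two hyperplanes.
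\end{res}

\section{Codes of points and $\boldsymbol k$-spaces}\label{SecPoints}

In this section $c$ is a code word of $\mc_k(n,q)$ and $S:=\supp(c)$.

\begin{lm}\label{LmSecant}
If some $r$-space contains exactly $m$ points of $S$, where $1\leq m\leq q$, then
\[
 \wt(c)\geq m+m(q+1-m)\theta_{k-1}.
\]
\end{lm}

\begin{proof}
Let $\sigma$ be the $r$-space and write $S\cap\sigma=\{P_1,\dots,P_m\}$.
There are $\theta_{k-1}$ spaces of dimension $r+1$ through $\sigma$.
Fix one of them, $\Sigma$, and put $Y:=(S\cap\Sigma)\setminus\sigma$.
It suffices to show that $|Y|\geq m(q+1-m)$.
Choose coordinates on $\Sigma$ in which $\sigma$ is $X_0=0$.
Represent the points of $Y$ by vectors with $X_0=1$, and the points $P_w$ by arbitrary fixed vectors.

A form $F$ of degree $q-1$ has a well-defined value at each point of $\Sigma$.
By Lemma \ref{LmPower}, these values sum to zero over any subspace of projective dimension at least $1$, since each point is represented by $q-1$ vectors.
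Every $k$-space meets $\Sigma$ in such a subspace, so $\sum_{Q\in\Sigma}c(Q)F(Q)=0$.
That is,
\begin{equation}\label{EqOrth}
 \sum_{Q\in Y}c(Q)F(Q)=-\sum_{w=1}^m c(P_w)F(P_w).
\end{equation}

Let $I$ be the set of pairs of integers $(e,u)$ with $1\leq u\leq m$ and $u-1\leq e\leq q-1-(m-u)$, so that $|I|=m(q+1-m)$.
For $(e,u)\in I$, choose two products of linear forms, neither of which vanishes at $P_u$:
\begin{itemize}
 \item $F_{e,u}$, of degree $e$, vanishing at $P_1,\dots,P_{u-1}$;
 \item $G_{e,u}$, of degree $q-1-e$, vanishing at $P_{u+1},\dots,P_m$.
\end{itemize}
The bounds on $e$ say precisely that there are enough factors for this.
Define an $I\times I$ matrix by
\[
 M_{(e,u),(f,v)}:=\sum_{Q\in Y}c(Q)F_{e,u}(Q)G_{f,v}(Q).
\]
For $e\leq f$, we can compute this entry by applying \eqref{EqOrth} to $X_0^{f-e}F_{e,u}G_{f,v}$.
This form vanishes at every $P_w$ if $e<f$, and also if $e=f$ and $u>v$.
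If $(e,u)=(f,v)$, it vanishes at every $P_w$ except $P_u$.
Hence $M$ is triangular with non-zero diagonal, once $I$ is ordered by increasing $e$ and then by decreasing $u$.
But $M$ is the product of an $I\times Y$ matrix and a $Y\times I$ matrix, so $|Y|\geq\operatorname{rank}M=|I|$.
\end{proof}

Let $\rho$ be an $(r-1)$-space.
It lies in $\theta_k$ spaces $\sigma$ of dimension $r$, and the sets $\sigma\setminus\rho$ partition the points outside $\rho$.
We call $\sigma$ \emph{simple} if $\sigma\setminus\rho$ contains exactly one point of $S$.

\begin{lm}\label{LmCentre}
Let $q\geq3$, and let $\rho$ be an $(r-1)$-space with $\gamma:=c\cdot\one-c\cdot\rho\neq0$.
Then there is a $k$-space $\kappa$ such that, for every simple $\sigma$, the point of $S$ in $\sigma\setminus\rho$ lies in $\kappa$ and has value $\gamma$.
\end{lm}

\begin{proof}
Write vectors as $(x,y)\in\fq^{k+1}\times\fq^r$, with $\rho$ given by $x=0$.
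Each set $\sigma\setminus\rho$ is obtained by fixing some $x\neq0$ and letting $y$ vary.
Put $L_c(0):=0$ and
\[
 L_c(x):=\sum_{y\in\fq^r}c(x,y)\,y\qquad(x\neq0).
\]
We claim that $L_c$ is $\fq$-linear.
It is enough to check this when $c$ is a $k$-space.
A $k$-space skew to $\rho$ is the graph of a linear map, and $L_c$ is that map.
For a $k$-space meeting $\rho$, each set $\{y:c(x,y)=1\}$ is empty or an affine subspace of positive dimension.
Then $L_c=0$ by Lemma \ref{LmPower}, as $1<q-1$.

Let $\kappa$ be the graph of $\gamma^{-1}L_c$.
If $(x,y)$ is the only point of $S$ in $\sigma\setminus\rho$, then $c(x,y)=c\cdot\sigma-c\cdot\rho=\gamma$ by Lemma \ref{LmSum}.
Hence $L_c(x)=\gamma y$, so the point lies in $\kappa$.
\end{proof}

\begin{lm}\label{LmAlt}
Let $q\geq3$ and $0<\wt(c)<\theta_{k+1}$.
Then at least one of the following holds.
\begin{enumerate}
 \item[(a)] There are a $k$-space $\kappa$ and a scalar $\gamma$ with $\wt(c-\gamma\kappa)<\wt(c)$.
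 \item[(b)] For some $m\geq3$ with $\wt(c)\geq1+m\theta_k/2$, there is an $r$-space containing exactly $m$ points of $S$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $\beta:=c\cdot\one$.
If possible, choose $P\in S$ with $c(P)\neq\beta$.
Otherwise $c$ equals $\beta$ throughout $S$, so $\beta\neq0$, and we choose any $P\notin S$.
In both cases $\gamma:=\beta-c(P)\neq0$.
By Lemma \ref{LmAvoid}, some $(r-1)$-space $\rho$ through $P$ misses $S\setminus\{P\}$.
For every $r$-space $\sigma\supset\rho$, the values of $c$ on $\sigma\setminus\rho$ add up to $\gamma$, so this set meets $S$.
Let $N$ be the number of simple $r$-spaces through $\rho$.

\medskip\noindent\underline{Case 1: $N>\theta_k/2$.}
By Lemma \ref{LmCentre}, more than half of the points of some $k$-space $\kappa$ have value $\gamma$.
This gives (a).

\medskip\noindent\underline{Case 2: $N\leq\theta_k/2$.}
Among the non-simple $r$-spaces through $\rho$, choose $\sigma$ with $m:=|S\cap\sigma|$ minimal.
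Put $\eps:=|S\cap\rho|\in\{0,1\}$, so that $m\geq2+\eps$.
If $m=2$, then $P\notin S$, so $c$ equals $\beta\neq0$ throughout $S$, and $\beta=c\cdot\sigma=2\beta$, which is absurd.
Hence $m\geq3$, and (b) follows from
\[
 \wt(c)\geq\eps+N+(m-\eps)(\theta_k-N)\geq\eps+(m+1-\eps)\frac{\theta_k}2\geq1+\frac{m\theta_k}2.\qedhere
\]
\end{proof}

\begin{thm}\label{ThmPoints}
For $q\geq4$, every $c\in\mc_k(n,q)$ with $\wt(c)<U_k$ is a linear combination of at most two $k$-spaces.
\end{thm}

\begin{proof}
We use induction on $\wt(c)$, and may assume $c\neq\zero$.
Lemma \ref{LmAlt} applies since $U_k<3\theta_k<\theta_{k+1}$.
Suppose that (b) holds.
If $m\leq q-2$, then Lemma \ref{LmSecant} gives $\wt(c)\geq3+3(q-2)\theta_{k-1}=U_k$, a contradiction.
If $m\geq q-1$, then
\[
 \wt(c)\geq1+\frac{(q-1)\theta_k}2>\frac{q^{k+1}}2\geq U_k-1,
\]
again a contradiction.
For the last inequality, note that $U_k=2q^k+1$ if $q=4$, and $U_k\leq(3-3/q)q^k<q^{k+1}/2$ if $q\geq5$.

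So (a) holds, and by induction $c$ is a linear combination of at most three $k$-spaces.
If three distinct $k$-spaces occurred with non-zero coefficients, each would have at least $\theta_k-2\theta_{k-1}$ points outside the other two.
All these points would lie in $S$, giving $\wt(c)\geq U_k$.
\end{proof}

\section{Codes of $\boldsymbol j$- and $\boldsymbol k$-spaces}\label{SecJK}

Let $c\in\mc_{j,k}(n,q)$ with $j\geq1$, and let $P$ be a point.
Restricting $c$ to the $j$-spaces through $P$ gives a function $c_P$ on the $(j-1)$-spaces of the quotient geometry at $P$.
A $k$-space restricts to a $(k-1)$-space if it contains $P$, and to $\zero$ otherwise.
Hence $c_P\in\mc_{j-1,k-1}(n-1,q)$.
Clearly $c_P\neq\zero$ if and only if $P\in\supp_0(c)$.
The points of $\supp_0(c_P)$ are lines through $P$ contained in $\supp_0(c)$, so
\begin{equation}\label{EqLocal}
 1+q\,|\supp_0(c_P)|\leq|\supp_0(c)|\qquad\text{for all }P\in\supp_0(c).
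\end{equation}

\begin{lm}\label{LmCover}
Every non-zero $c\in\mc_{j,k}(n,q)$ satisfies $\theta_k\leq|\supp_0(c)|\leq\theta_k\,\wt(c)/\gauss{k+1}{j+1}$.
\end{lm}

\begin{proof}
Put $T:=\supp_0(c)$ and use induction on $j$.
For $j=0$ the upper bound is an equality.
If $|T|\leq\theta_k$, then Lemma \ref{LmAvoid} gives an $r$-space containing exactly one point of $T$, and Lemma \ref{LmSecant} gives $|T|\geq1+q\theta_{k-1}=\theta_k$.

Let $j\geq1$.
For $P\in T$, induction gives $|\supp_0(c_P)|\geq\theta_{k-1}$ and $\wt(c_P)\geq\gauss kj$.
The lower bound now follows from \eqref{EqLocal}.
The upper bound follows from
\[
 \theta_j\wt(c)=\sum_{P\in T}\wt(c_P)\geq|T|\gauss kj=|T|\,\frac{\theta_j}{\theta_k}\gauss{k+1}{j+1}.\qedhere
\]
\end{proof}

\begin{prop}\label{PropCover}
For $q\geq4$, every $c\in\mc_{j,k}(n,q)$ with $|\supp_0(c)|<U_k$ is a linear combination of at most two $k$-spaces.
\end{prop}

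\begin{proof}
We use induction on $j$, starting from Theorem \ref{ThmPoints}.
Let $j\geq1$ and $T:=\supp_0(c)$.
Call a $k$-space \emph{rich} if it contains at least $q^k$ points of $T$.
Three rich $k$-spaces would give $|T|\geq3q^k-3\theta_{k-1}=U_k$.
So we can fix distinct $k$-spaces $\kappa_1$ and $\kappa_2$ such that no other $k$-space is rich.

Let $P\in T$.
Since $U_k=qU_{k-1}-3$, inequality \eqref{EqLocal} gives $|\supp_0(c_P)|<U_{k-1}$.
By induction, $c$ agrees on the $j$-spaces through $P$ with a linear combination, with non-zero coefficients, of one or two distinct $k$-spaces through $P$.
Each of these $k$-spaces is rich.
Indeed, at least $q^k$ of its points lie outside the other one (if there is one), and any $j$-space in it through $P$ and such a point belongs to $\supp(c)$.
So there are scalars $a_1(P)$ and $a_2(P)$ such that
\begin{equation}\label{EqGlue}
 c(\lambda)=a_1(P)\kappa_1(\lambda)+a_2(P)\kappa_2(\lambda)\qquad\text{for all $j$-spaces }\lambda\ni P.
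\end{equation}
For $P\notin T$ this holds too, with $a_1(P)=a_2(P)=0$.

Fix $R\in\kappa_1\setminus\kappa_2$.
As $j\geq1$, every $P\in\kappa_1$ lies together with $R$ in a $j$-space $\lambda\subset\kappa_1$, and \eqref{EqGlue} gives $a_1(P)=c(\lambda)=a_1(R)$.
Thus $a_1$ has a constant value $\alpha_1$ on $\kappa_1$, and likewise $a_2$ has a constant value $\alpha_2$ on $\kappa_2$.
Applying \eqref{EqGlue} at any point of any $j$-space now shows that $c=\alpha_1\kappa_1+\alpha_2\kappa_2$.
\end{proof}

\begin{thm}\label{ThmMain}
Let $q\geq4$, and let $c\in\mc_{j,k}(n,q)$ satisfy $\wt(c)<\frac{U_k}{\theta_k}\gauss{k+1}{j+1}$.
\begin{enumerate}
 \item[(1)] The code word $c$ is a linear combination of at most two $k$-spaces.
 \item[(2)] If $c\in\mh_{j,k}(n,q)$, then $c=\alpha(\kappa_1-\kappa_2)$ for a scalar $\alpha$ and $k$-spaces $\kappa_1,\kappa_2$.
\end{enumerate}
For $q\geq7$, the hull $\mh_{j,k}(n,q)$ has minimum weight $2q^{k-j}\gauss kj$, attained exactly by the words $\alpha(\kappa_1-\kappa_2)$ with $\alpha\neq0$ and $\dim(\kappa_1\cap\kappa_2)=k-1$.
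\end{thm}

\begin{proof}
Lemma \ref{LmCover} gives $|\supp_0(c)|<U_k$, so (1) follows from Proposition \ref{PropCover}.
Then (2) follows from Lemma \ref{LmSum}, which also shows that every word $\alpha(\kappa_1-\kappa_2)$ lies in the hull.

If $\alpha\neq0$ and $s:=\dim(\kappa_1\cap\kappa_2)<k$, such a word has weight $2\gauss{k+1}{j+1}-2\gauss{s+1}{j+1}$, where the last term is zero for $s<j$.
This is smallest exactly when $s=k-1$, and then it equals $2q^{k-j}\gauss kj$.
For $q\geq7$ we have $U_k/\theta_k>2$, so by (2) all other non-zero words of the hull have larger weight.
\end{proof}

\section{A note on the two companion bounds}\label{SecOther}

The first proposition recovers \cite[Theorem 6.8]{AD} for $j\geq1$, and the case $q\in Q_1$ of \cite[Theorem 5.9]{AD} for $j=0$.

\begin{prop}\label{PropSmall}
Let $q$ be arbitrary, and let $c\in\mc_{j,k}(n,q)$ satisfy $\wt(c)\leq\frac{2q^k}{\theta_k}\gauss{k+1}{j+1}$.
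Then $c$ is a linear combination of at most two $k$-spaces, and of at most one if $j\geq1$.
\end{prop}

\begin{proof}
Assume $c\neq\zero$.
By Lemma \ref{LmCover}, $T:=\supp_0(c)$ has at most $2q^k$ points.
We prove by induction on $j$ that this condition suffices.

\medskip\noindent\underline{Case 1: $j=0$.}
Two distinct $k$-spaces with non-zero coefficients give weight at least $2q^k$.
So whenever the statement holds for a word of weight less than $2q^k$, that word is a multiple of one $k$-space.

For $q\geq4$ we have $2q^k<U_k$, and Theorem \ref{ThmPoints} applies.
For $q=3$ we have $1+3\theta_k/2>2q^k$, so Lemma \ref{LmAlt}(a) holds, and by induction on the weight $c-\gamma\kappa$ is a multiple of one $k$-space.
For $q=2$, extend $c$ to $\mathbb F_2^{n+1}$ by $c(0):=c\cdot\one$.
The extension is a sum of $(k+1)$-dimensional vector subspaces, and its weight is even, hence at most $2^{k+1}$.
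By Result \ref{ResRM}, $T$ is a $k$-space, or a $(k+1)$-space with a hyperplane removed.
The latter is the sum of two $k$-spaces.

\medskip\noindent\underline{Case 2: $j\geq1$.}
For $P\in T$, inequality \eqref{EqLocal} gives $|\supp_0(c_P)|<2q^{k-1}$.
By induction, $c$ agrees on the $j$-spaces through $P$ with a non-zero multiple of one $k$-space $\kappa\ni P$, and $\kappa\subseteq T$.
Two $k$-spaces cover more than $2q^k$ points, so $\kappa$ does not depend on $P$.
Neither does the scalar, since any two points of $\kappa$ lie in a common $j$-space of $\kappa$.
\end{proof}

The second proposition is the characterisation in \cite[Theorem 5.9]{AD}.
The projection in its proof is that of \cite{LSV}.

\begin{prop}\label{PropTight}
Every $c\in\mc_k(n,q)$ with $\wt(c)\leq W(k,q)$ is a linear combination of at most two $k$-spaces.
\end{prop}

\begin{proof}
Proposition \ref{PropSmall} covers $Q_1$ and Theorem \ref{ThmPoints} covers $Q_2$.
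Let $q\in Q_3\cup Q_4\cup Q_5$, so that $q>32$ and $\wt(c)<3\theta_k$.

\medskip\noindent\underline{Step 1: No $r$-space contains exactly three points of $\supp(c)$.}
Suppose that $\sigma$ does.
Take an $(r-2)$-space $\tau\subset\sigma$ missing the lines that join these three points.
It is empty if $r=1$, and exists by Lemma \ref{LmAvoid} otherwise.
The $(r-1)$-spaces $\pi\supset\tau$ are the points of a $\pg(k+1,q)$; put $\bar c(\pi):=\sum_{Q\in\pi\setminus\tau}c(Q)$.
The map $c\mapsto\bar c$ sends a $k$-space skew to $\tau$ to a hyperplane, and any other $k$-space to $\zero$.
Hence $\bar c\in\mc_k(k+1,q)$, and $\wt(\bar c)\leq\wt(c)$.
By Result \ref{ResHyp}, every line contains at most $2$ or at least $q$ points of $\supp(\bar c)$.
But the line $\sigma/\tau$ contains exactly three.

\medskip\noindent\underline{Step 2: Induction on the weight.}
Let $c\neq\zero$.
In Lemma \ref{LmAlt}(b) we would have $m\leq5$.
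Step 1 excludes $m=3$, and for $m\in\{4,5\}$ Lemma \ref{LmSecant} gives $\wt(c)>3\theta_k$.
So (a) holds, and $c$ is a linear combination of at most three $k$-spaces.

Suppose that three distinct ones occur with non-zero coefficients.
By Lemma \ref{LmAvoid}, some $(r-1)$-space misses all three.
Each of the $\theta_k$ spaces of dimension $r$ through it meets each of the three $k$-spaces in one point.
For at most $3\theta_{k-1}<\theta_k$ of them, two of these points coincide.
Any of the others contradicts Step 1.
\end{proof}

\section{Open problems}\label{SecOpen}

For $j\geq1$ and $q\leq5$, our argument does not determine the minimum weight of $\mh_{j,k}(n,q)$.
It is expected in \cite{AD} to be $2q^{k-j}\gauss kj$ for all $q$.

The bound in Theorem \ref{ThmPoints} is tight for $k=1$ and $q$ even, as the sum of the three sides of a triangle has weight $3q-3=U_1$.
In general $U_k-1$ can be slightly smaller than $W(k,q)$.
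A refinement of Lemma \ref{LmSecant} for $m=3$ might close this gap and remove Result \ref{ResHyp} from the proof of Proposition \ref{PropTight}.

\end{document}
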